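\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, mathtools, geometry, enumitem, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\bwed}{{\textstyle\bigwedge}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sU}{\mathscr{U}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
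\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\title{Semi-rigid stable sheaves: a short proof of the criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bottini and Carini proved that an unobstructed stable sheaf with formal derived endomorphism algebra is semi-rigid exactly when its Yoneda pairing kills no non-zero decomposable bivector. We prove this with one-parameter deformations and a computation with $2\times 2$ matrices, using no local model of the moduli space. The argument also shows that the condition is sufficient without formality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,h)$ be a smooth complex projective variety with a polarisation, and fix a Gieseker stable sheaf $\sF$ of Mukai vector $\vv$. The moduli spaces of semistable sheaves for the multiples of $\vv$ are related by the direct-sum morphisms
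\[
    \sigma_n\colon \Sym^n M_{\vv}(X,h)\to M_{n\vv}(X,h).
\]
Extending Mukai's terminology \cite{Mukai}, Bottini and Carini \cite{BC} call $\sF$ \emph{semi-rigid} if the small deformations of $\sF\oplus\sF$ have only deformations of $\sF$ as Jordan--H\"older factors, that is, if the image of $\sigma_2$ is a neighbourhood of $[\sF\oplus\sF]$.

Suppose that the deformation space $\mathrm{Def}_{\sF}$ is smooth. The primary obstruction $e\cup e$ then vanishes for all $e\in\Ext^1(\sF,\sF)$, so the Yoneda product induces a linear map
\[
    \Upsilon_{\sF}\colon \bwed^2\Ext^1(\sF,\sF)\to\Ext^2(\sF,\sF).
\]
The purpose of this note is to give a short proof of the main theorem of \cite{BC}.

\begin{theoremx}[{\cite[Thm.~4.2]{BC}}]\label{thm:A}
Assume that $\mathrm{Def}_{\sF}$ is smooth and that $\RHom^\ast(\sF,\sF)$ is formal as an associative differential graded algebra. Then $\sF$ is semi-rigid if and only if no non-zero decomposable element lies in $\ker(\Upsilon_{\sF})$.
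\end{theoremx}

We deduce it from two statements about deformations over a formal disc. The first does not involve formality. The second also recovers the stable sheaves near $[\sF^{\oplus n}]$ found in \cite[Thm.~4.5]{BC}.

\begin{theoremx}\label{thm:B}
Assume that $\mathrm{Def}_{\sF}$ is smooth.
\begin{enumerate}[label={\upshape(\roman*)}]
    \item If no non-zero decomposable element lies in $\ker(\Upsilon_{\sF})$, then every deformation of $\sF\oplus\sF$ over $\CC[[t]]$ becomes, over $\CC[[t^{1/2}]]$, an extension of two deformations of $\sF$.
    \item If some non-zero decomposable element lies in $\ker(\Upsilon_{\sF})$ and $\RHom^\ast(\sF,\sF)$ is formal, then for every $n\geq2$ the sheaf $\sF^{\oplus n}$ has a deformation over $\CC[[t]]$ with geometrically stable generic fibre.
\end{enumerate}
\end{theoremx}

The idea for (i) is as follows. Morphisms from a deformation of $\sF\oplus\sF$ to the deformation of $\sF$ with parameters $x=(x_1,\dots,x_d)$ are the solutions $u$ of a linear system $P_j(x)u=0$, with $P_1,\dots,P_d$ of size $2\times2$. We solve the equations $P_j(A)=0$ in \emph{matrices} $A_1,\dots,A_d$. The hypothesis on $\Upsilon_{\sF}$ forces these to commute, and a common eigenvector is the morphism we want. For (ii), we read off stability from the first-order term of the deformation.

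\subsection*{Relation to earlier work}
The proof in \cite{BC} first constructs an \'etale-local model of $\sigma_n$. This uses Luna's slice theorem, an equivariant comparison of the slice with the Kuranishi space \cite{AS}, equivariant Artin approximation \cite{AHR}, the compatibility of these with direct sums, and the Chevalley restriction theorem for commuting schemes \cite{Vaccarino}. None of these is needed here. Besides the construction of the moduli spaces and basic facts on stability \cite{HL}, we use cohomology and base change, Grothendieck's existence theorem and, for (ii) only, the description of deformations by the Maurer--Cartan equation. The local model also gives scheme-theoretic information on $\sigma_n$ \cite[Thm.~4.4, Prop.~4.7]{BC}. Those results are separate from the criterion, and we do not reprove them.

Several ingredients are borrowed. The expression $\sum(e_i\cup e_j)\otimes[A_i,A_j]$ is central to \cite{BC}, and the first-order deformation used for (ii) is essentially theirs. The relation between decomposable elements and the $\mathfrak{sl}_2$-valued zeros of this expression also appears in the theory of resonance varieties, see \cite[Thm.~1.4]{MPPS}. Lemma~\ref{lem:complex} is a version of the derivative complex of Green and Lazarsfeld \cite{GL}. Substituting a matrix into a matrix polynomial is a classical device \cite[Ch.~IV]{Gantmacher}.

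\subsection*{Outline}
Section~\ref{sec:complex} sets up the linear system and Section~\ref{sec:matrices} solves it. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:semirigid}. Section~\ref{sec:examples}, which is not needed for these proofs, illustrates what is gained by dropping formality.

\section{The relative Ext complex}\label{sec:complex}

Write $R\coloneqq\CC[[t]]$ and $R'\coloneqq\CC[[t^{1/2}]]$. A ring in a subscript denotes base change. A \emph{deformation} of a sheaf over a complete Noetherian local $\CC$-algebra $B$ with residue field $\CC$ is a $B$-flat coherent sheaf $\sE$ on $X_B$ whose closed fibre $\sE_0$ is identified with the given sheaf. By Grothendieck's existence theorem \cite[Thm.~5.1.4]{EGA}, every compatible system of deformations over the rings $B/\mathfrak m_B^r$ comes from a deformation over $B$.

\begin{assumption}\label{ass}
From now on, $\sF$ is a stable sheaf on $(X,h)$ and $\mathrm{Def}_{\sF}$ is smooth.
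\end{assumption}

Fix a basis $e_1,\dots,e_d$ of $V\coloneqq\Ext^1(\sF,\sF)$. By smoothness, $\sF$ has a deformation $\sU$ over $\CC[[x_1,\dots,x_d]]$ whose first-order class in the direction $x_i$ is $e_i$. Set $T\coloneqq R[[x_1,\dots,x_d]]$.

\begin{lemma}\label{lem:complex}
Let $\sE$ be a deformation of $\sF\oplus\sF$ over $R$. There are $P_j\in\Mat_2(T)$ and $D_j\in\Ext^2(\sF,\sF)\otimes\Mat_2(T)$, for $1\le j\le d$, with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
    \item $\sum_j D_jP_j=0$.
    \item Modulo the ideal $(t)+(x_1,\dots,x_d)^2$,
    \[
        P_j\equiv x_jI,\qquad D_j\equiv\sum_i(e_i\cup e_j)\otimes x_iI.
    \]
    \item Functorially in the $T$-algebra $B$,
    \[
        \Hom_{X_B}(\sE_B,\sU_B)=\{u\in B^2 : P_ju=0\text{ for all }j\}.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $X_T$ is regular, so $\mathrm R\mathscr{H}om(\sE_T,\sU_T)$ is perfect. Derived pushforward along a flat proper morphism of Noetherian schemes preserves perfect complexes and commutes with arbitrary base change \cite[Tag 0B91]{Stacks}. As $\sE_T$ and $\sU_T$ are $T$-flat, we get a bounded complex $(C,\partial)$ of finite free $T$-modules such that $C\otimes_TB$ computes $\Ext^\ast_{X_B}(\sE_B,\sU_B)$ for all $B$. Since $T$ is local, we may split off acyclic summands and assume that $\partial$ vanishes modulo $\mathfrak m_T$. Then $C^p\otimes_T\CC=\Ext^p(\sF\oplus\sF,\sF)$, and we lift this to an identification $C^p=\Ext^p(\sF,\sF)\otimes T^2$. Define $P_j$ and $D_j$ by
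\[
    \partial^0(u)=\sum_je_j\otimes P_ju,\qquad \partial^1(e_j\otimes u)=D_ju\qquad(u\in T^2).
\]
Now (i) says that $\partial^1\partial^0=0$, and (iii) holds because $C^p=0$ for $p<0$.

For (ii), take $B=\CC[\varepsilon]/(\varepsilon^2)$, sending $x_i$ to $\varepsilon$ and all other variables, including $t$, to zero. Then $\sE_B$ is the trivial deformation, so $C\otimes_TB$ computes $\Ext_X^\ast(\sF\oplus\sF,\sU_B)$. The coefficient of $\varepsilon$ in its differential is the connecting map for $0\to\varepsilon B\to B\to\CC\to0$, hence the connecting map of $\Ext_X^\ast(\sF\oplus\sF,-)$ for the extension $0\to\sF\to\sU_B\to\sF\to0$. This is $e_i\cup-$, up to a sign depending only on the degree, which we absorb into the identification of $C^p$.
\end{proof}

\section{Commuting matrices}\label{sec:matrices}

The next lemma is the heart of the proof. It uses only properties (i) and (ii) above.

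\begin{lemma}\label{lem:matrices}
Let $P_j$ and $D_j$ be as in Lemma~\ref{lem:complex}, and suppose that no non-zero decomposable element lies in $\ker(\Upsilon_{\sF})$. Then there are $\lambda\in(tR')^d$ and $u\in(R')^2$, with $u\not\equiv0$ modulo $t^{1/2}$, such that $P_j(\lambda)u=0$ for all $j$.
\end{lemma}

\begin{proof}
Using multi-indices, expand $P_j=\sum_\nu P_{j,\nu}x^\nu$ and $D_j=\sum_\mu D_{j,\mu}x^\mu$, with coefficients defined over $R$. For a $d$-tuple $A$ of matrices $A_i\in t\Mat_2(R)$, set
\[
    A^\nu\coloneqq A_1^{\nu_1}\cdots A_d^{\nu_d},\qquad P_j(A)\coloneqq\sum_\nu P_{j,\nu}A^\nu.
\]
All such sums converge $t$-adically. By Lemma~\ref{lem:complex}.(ii), the map $A\mapsto(A_j-P_j(A))_j$ preserves $(t\Mat_2(R))^d$, and it takes tuples congruent modulo $t^r$ to tuples congruent modulo $t^{r+1}$. It therefore has a fixed point $A$, which satisfies $P_j(A)=0$ for all $j$.

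We claim that the $A_i$ commute. If not, let $t^k$ be the largest power of $t$ dividing all the $[A_i,A_j]$. The identities $\sum_jD_jP_j=0$ and $P_j(A)=0$ give, respectively,
\[
    \sum_{j,\mu,\nu}D_{j,\mu}P_{j,\nu}\,A^{\mu+\nu}=0,\qquad
    \sum_{j,\mu,\nu}D_{j,\mu}P_{j,\nu}\,A^\nu A^\mu=0.
\]
Subtract the second from the first. The difference $A^{\mu+\nu}-A^\nu A^\mu$ vanishes if $\mu=0$ or $\nu=0$. It is divisible by $t^{k+1}$ if $|\mu|+|\nu|\geq3$, because exchanging two adjacent factors changes the product by a term containing a commutator and at least one further $A_i$. In the remaining case $x^\mu=x_i$ and $x^\nu=x_l$, it equals $[A_i,A_l]$ if $i<l$ and zero otherwise. By Lemma~\ref{lem:complex}.(ii), we are left with
\begin{equation}\label{eq:congruence}
    \sum_{i<j}(e_i\cup e_j)\otimes[A_i,A_j]\equiv0\pmod{t^{k+1}}.
\end{equation}
Write $\sum_ie_i\otimes A_i=\left(\begin{smallmatrix}a&b\\c&f\end{smallmatrix}\right)$, with entries in $V\otimes R$. Squaring this matrix over the exterior algebra gives
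\begin{equation}\label{eq:square}
    \sum_{i<j}(e_i\wedge e_j)\otimes[A_i,A_j]
    =\begin{pmatrix}b\wedge c&(a-f)\wedge b\\ c\wedge(a-f)&c\wedge b\end{pmatrix}.
\end{equation}
By the choice of $k$, some entry has the form $w=t^kw_0+O(t^{k+1})$ with $0\neq w_0\in\bwed^2V$. The right-hand side shows that $w\wedge w=0$. Hence $w_0\wedge w_0=0$, which means that $w_0$ is decomposable. But $\Upsilon_{\sF}(w_0)=0$ by \eqref{eq:congruence}. This contradiction proves the claim.

The eigenvalues of the $A_i$ lie in $\CC((t^{1/2}))$, the only quadratic extension of $\CC((t))$. Since the $A_i$ commute, they have a common eigenvector $u$ over this field, say $A_iu=\lambda_iu$. Scale $u$ so that its coordinates lie in $R'$ and one of them is $1$. Then $\lambda_i\in tR'$, and $P_j(\lambda)u=P_j(A)u=0$.
\end{proof}

\section{Semi-rigid stable sheaves}\label{sec:semirigid}

We keep Assumption~\ref{ass}. We first prove the two halves of Theorem~\ref{thm:B}, and then pass to the moduli space.

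\begin{theorem}[Thm.~\ref{thm:B}.(i)]\label{thm:extension}
Suppose that no non-zero decomposable element lies in $\ker(\Upsilon_{\sF})$. For every deformation $\sE$ of $\sF\oplus\sF$ over $R$, there is an exact sequence
\[
    0\to\sF_1\to\sE_{R'}\to\sF_2\to0
\]
in which $\sF_1$ and $\sF_2$ are deformations of $\sF$ over $R'$.
\end{theorem}

\begin{proof}
Take $\lambda$ and $u$ from Lemma~\ref{lem:matrices}. Make $R'$ a $T$-algebra by $x_i\mapsto\lambda_i$, and set $\sF_2\coloneqq\sU_{R'}$. By Lemma~\ref{lem:complex}.(iii), the vector $u$ is a morphism $\sE_{R'}\to\sF_2$ whose closed fibre $\sF\oplus\sF\to\sF$ is non-zero. As $\End(\sF)=\CC$, this closed fibre is surjective with kernel isomorphic to $\sF$. By Nakayama's lemma and the properness of $X$, the morphism $u$ is surjective. Since $\sE_{R'}$ and $\sF_2$ are flat, its kernel $\sF_1$ is flat with closed fibre $\sF$.
\end{proof}

For a deformation $\sE$ over $R$, let $\ks(\sE)\in\Ext^1(\sE_0,\sE_0)$ be its Kodaira--Spencer class, namely the class of $0\to\sE_0\xrightarrow{t}\sE/t^2\sE\to\sE_0\to0$. A morphism $\phi\colon\sG\to\sE$ of $R$-flat coherent sheaves induces a morphism of these extensions, so
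\begin{equation}\label{eq:ks}
    \ks(\sE)\circ\phi_0=\phi_0\circ\ks(\sG).
\end{equation}

\begin{theorem}[Thm.~\ref{thm:B}.(ii)]\label{thm:stable}
Suppose that $\RHom^\ast(\sF,\sF)$ is formal and that $0\neq e\wedge e'\in\ker(\Upsilon_{\sF})$. For every $n\geq2$, the sheaf $\sF^{\oplus n}$ has a deformation over $R$ with geometrically stable generic fibre. In particular, $[\sF^{\oplus n}]$ lies in the closure of the stable locus of $M_{n\vv}(X,h)$.
\end{theorem}

\begin{proof}
Let $N$ be the nilpotent Jordan block of size $n$ and $N'$ its transpose. No subspace of $\CC^n$ other than $0$ and $\CC^n$ is invariant under both. Set
\[
    \alpha\coloneqq e\otimes N+e'\otimes N'\in V\otimes\Mat_n(\CC)=\Ext^1(\sF^{\oplus n},\sF^{\oplus n}).
\]
All products of two of $e,e'$ vanish, so $\alpha\cup\alpha=0$.

The deformation functor of a coherent sheaf on $X$ is the functor of Maurer--Cartan elements modulo gauge of its differential graded Lie algebra of derived endomorphisms \cite[\S8]{FIM}, and the latter functor is invariant under quasi-isomorphisms (\cite{GM}, \cite[Ch.~6]{Manetti}). For $\sF^{\oplus n}$ this Lie algebra is $\RHom^\ast(\sF,\sF)\otimes\Mat_n(\CC)$. By formality we may replace it with its cohomology, through quasi-isomorphisms inducing the identity on cohomology. There $t\alpha$ solves the Maurer--Cartan equation over every $R/(t^r)$. Thus $\sF^{\oplus n}$ has a deformation $\sE$ over $R$ with $\ks(\sE)=\alpha$. This is our only use of formality.

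Let $K\coloneqq\CC((t))$. The generic fibre $\sE_K$ is semistable, because semistability is open. Consider a non-zero subsheaf of $\sE_K$ with the same reduced Hilbert polynomial, and let $\sG$ be its intersection with $\sE$. Both $\sG$ and $\sE/\sG$ have no $t$-torsion, so they are flat. Hence $\sG_0$ is a non-zero subsheaf of $\sF^{\oplus n}$ with the same reduced Hilbert polynomial. As $\sF$ is stable, $\sG_0=\sF\otimes W$ for a non-zero subspace $W\subseteq\CC^n$. Since $e$ and $e'$ are linearly independent, \eqref{eq:ks} shows that $W$ is invariant under $N$ and $N'$. So $W=\CC^n$ and $\sG=\sE$. This proves that $\sE_K$ is stable.

Similarly, by \eqref{eq:ks} the image of the injection $\End(\sE)/t\End(\sE)\to\End(\sF^{\oplus n})$ commutes with $N$ and $N'$, so it consists of scalars. Hence $\End(\sE)=R$ by Nakayama's lemma, and $\End(\sE_K)=K$. A sheaf which is both stable and simple is geometrically stable \cite[Lem.~1.5.10]{HL}. Finally, the classifying morphism $\Spec R\to M_{n\vv}(X,h)$ sends the closed point to $[\sF^{\oplus n}]$ and the generic point to the stable locus.
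\end{proof}

Let $Z\subseteq M_{2\vv}(X,h)$ be the image of $\sigma_2$. It is Zariski closed, as $\sigma_2$ is proper, so it is a neighbourhood of $[\sF\oplus\sF]$ in the Zariski topology if and only if it is one in the analytic topology. Moreover, the only point above $[\sF\oplus\sF]$ is $2[\sF]$. By properness, points of $Z$ close to $[\sF\oplus\sF]$ are therefore sums of two stable sheaves close to $\sF$. This is why the two formulations of semi-rigidity in the introduction agree.

\begin{theorem}[Thm.~\ref{thm:A}]\label{thm:criterion}
If no non-zero decomposable element lies in $\ker(\Upsilon_{\sF})$, then $\sF$ is semi-rigid. The converse holds if $\RHom^\ast(\sF,\sF)$ is formal.
\end{theorem}

\begin{proof}
The converse follows from Theorem~\ref{thm:stable} with $n=2$, because $Z$ contains no stable point.

For the first statement, recall that the moduli space is a good quotient $\pi\colon Q\to M_{2\vv}(X,h)$ of an open subscheme of a Quot scheme, in which the orbits of polystable sheaves are closed \cite[\S4.3]{HL}. Let $q\in Q$ represent $\sF\oplus\sF$, and let $Y$ be the closure of $Q\setminus\pi^{-1}(Z)$. It suffices to show that $q\notin Y$. Indeed, $Y$ and the orbit of $q$ are then disjoint closed invariant sets, so $\pi(Y)$ is closed and misses $\pi(q)$, and its complement lies in $Z$.

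Suppose that $q\in Y$. Normalising and completing a curve through $q$, we find a morphism $\Spec R\to Q$ taking the closed point to $q$ and the generic point outside $\pi^{-1}(Z)$. The universal quotient pulls back to a deformation $\sE$ of $\sF\oplus\sF$. By Theorem~\ref{thm:extension}, $\sE_{R'}$ is an extension of two deformations $\sF_1,\sF_2$ of $\sF$. Its geometric generic fibre is thus S-equivalent to that of $\sF_1\oplus\sF_2$, and so defines a point of $Z$. This is a contradiction.
\end{proof}

\section{Examples and applications}\label{sec:examples}

The size of the matrices mattered essentially only in \eqref{eq:square}. When $\Upsilon_{\sF}$ is injective that identity is not needed, and we obtain the set-theoretic part of \cite[Prop.~4.7]{BC} without formality.

\begin{proposition}\label{prop:injective}
Under Assumption~\textnormal{\ref{ass}}, if $\Upsilon_{\sF}$ is injective, then for every $n\geq2$ the image of $\sigma_n$ is a neighbourhood of $[\sF^{\oplus n}]$.
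\end{proposition}

\begin{proof}
Let $\sE$ be a deformation of $\sF^{\oplus n}$ over $R$. Lemma~\ref{lem:complex} and the derivation of \eqref{eq:congruence} apply unchanged to $n\times n$ matrices. The classes $e_i\cup e_j$ with $i<j$ are now linearly independent, so \eqref{eq:congruence} contradicts the choice of $k$. The $A_i$ therefore commute, and have a common eigenvector over some $\CC((t^{1/m}))$. As in Theorem~\ref{thm:extension}, over $\CC[[t^{1/m}]]$ the sheaf $\sE$ surjects onto a deformation of $\sF$, with kernel a deformation of $\sF^{\oplus(n-1)}$. By induction, after adjoining a root of $t$ it is filtered by deformations of $\sF$. We conclude as in Theorem~\ref{thm:criterion}.
\end{proof}

\begin{example}[Varieties of lines]
Let $X$ be the variety of lines on a smooth cubic fourfold, let $i\colon S\hookrightarrow X$ be the Lagrangian surface of lines in a smooth hyperplane section, and let $\mathscr L\in\operatorname{Pic}^0(S)$. The stable sheaf $i_\ast\mathscr L$ has smooth deformation space \cite[Thm.~8.1]{DM}. The map $\Upsilon_{i_\ast\mathscr L}$ is injective by an argument in the proof of \cite[Thm.~5.9]{BC} which does not use formality. Hence $i_\ast\mathscr L$ is semi-rigid, and Proposition~\ref{prop:injective} applies to it, for every smooth cubic fourfold. For these sheaves, this removes the restriction on the cubic discussed in \cite[Rem.~5.10]{BC}.
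\end{example}

\begin{thebibliography}{MPPS17}

\bibitem[AHR20]{AHR}
J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem[AS18]{AS}
E.~Arbarello and G.~Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. \textbf{329} (2018), 649--703.

\bibitem[BC26]{BC}
A.~Bottini and R.~Carini, \emph{Semi-rigid stable sheaves: a criterion and examples}, arXiv:2603.09477 (2026).

\bibitem[DM96]{DM}
R.~Donagi and E.~Markman, \emph{Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles}, in: Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996, 1--119.

\bibitem[FIM12]{FIM}
D.~Fiorenza, D.~Iacono and E.~Martinengo, \emph{Differential graded Lie algebras controlling infinitesimal deformations of coherent sheaves}, J. Eur. Math. Soc. \textbf{14} (2012), 521--540.

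\bibitem[Gan59]{Gantmacher}
F.~R.~Gantmacher, \emph{The theory of matrices}, Vol.~1, Chelsea, 1959.

\bibitem[GL87]{GL}
M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[GM88]{GM}
W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Man22]{Manetti}
M.~Manetti, \emph{Lie methods in deformation theory}, Springer Monographs in Mathematics, Springer, 2022.

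\bibitem[MPPS17]{MPPS}
D.~A.~M\u{a}cinic, \c{S}.~Papadima, C.~R.~Popescu and A.~I.~Suciu, \emph{Flat connections and resonance varieties: from rank one to higher ranks}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1309--1343.

\bibitem[Muk87]{Mukai}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem[Sta]{Stacks}
The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Vac07]{Vaccarino}
F.~Vaccarino, \emph{Linear representations, symmetric products and the commuting scheme}, J. Algebra \textbf{317} (2007), 634--641.

\end{thebibliography}
\end{document}
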